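\documentclass[preprint,prd,aps,11pt]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\eB}{\varepsilon_B}
\newcommand{\eE}{\varepsilon_E}
\newcommand{\pd}{\partial}

\begin{document}

\title{\bf A Sharp Bound on Thermal Diffusion in Charged Magnetized Plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the transverse thermal diffusion constant of an Einstein-Maxwell magnetic brane obeys $\lambda_LD_T/v_B^2>1/2$ at every temperature, magnetic field and charge density. The result holds in $3+1$ dimensions, and in higher dimensions when the magnetized planes carry equal fields. Whenever some direction is unmagnetized, the ratio tends to $1/2$ as $T\to0$ at any fixed density, so the constant is optimal. The known fixed point relation $\lambda_LD_T/v_B^2=z/(2z-2)$ extends to a two-sided inequality at all temperatures, with $z$ defined by the curvature at the horizon. For the neutral plasma in $3+1$ dimensions we also prove that the ratio decreases strictly with $B/T^2$, which had been observed numerically.
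\end{abstract}

\maketitle

\section{Introduction}

Diffusion in systems without quasiparticles is believed to be limited by the Planckian time $\hbar/k_BT$ \cite{Hartnoll}. The same time limits the growth of chaos through $\lambda_L\le2\pi T$ \cite{MSS}. Blake proposed that the two limits are linked by the butterfly velocity $v_B$ \cite{Blake1,Blake2}. For heat transport the proposal is that
\begin{align}
\R\equiv\frac{\lambda_LD_T}{v_B^2}
\end{align}
is bounded below by a number of order one.

Most of the holographic evidence concerns the limit $T\to0$. At an infrared fixed point with dynamical exponent $z$ one has $\R=z/(2z-2)$ \cite{Blake2,BDS}, and the resulting lower limit $1/2$ survives anisotropy \cite{Ahn}. Near $AdS_2$ fixed points one has $1/2<\R\le1$ \cite{BD}. At general temperature the ratio has been examined in backgrounds known in closed form, such as axion models \cite{KN} and the dyonic $AdS_4$ brane \cite{JKS1,JKS2}. Exact bounds also follow if the dispersion relation is assumed to be univalent \cite{Grozdanov}. A bound cannot hold in every model, since there are counterexamples with inhomogeneity \cite{GLQ} or higher derivatives \cite{LLW}.

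The magnetic brane in $AdS_5$ \cite{DK1,DK2} is not known in closed form. Its chaotic properties were studied in \cite{AJP,AT}. The work closest to ours is that of Li, Lin and Mei \cite{LLM}, who computed $\R$ for the neutral brane. They found numerically that it decreases with $B/T^2$, and obtained the limiting value $1/2$ from the $BTZ\times R^2$ throat. They left the charged brane as an open problem. The obstacle to an analytic treatment is the specific heat, which depends on the whole flow from the horizon to the boundary.

In this paper we bound the specific heat by horizon data, and deduce that $\R>1/2$ for all $T$, $B$ and charge density $\rho$. To our knowledge this is the first proof of the bound at all temperatures for a family of branes with no closed form. At finite density the inequality is delicate. As $T\to0$ the horizon fields approach those of the extremal Reissner-Nordstr\"om brane \cite{DK2}, for which $\R=1$. We show that any nonzero $B$ changes this limit to $1/2$.

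Our inputs are the standard holographic expressions for diffusion and chaos. From there on the argument is a proof about the background equations. We write these in first order form, in the spirit of the scalar variables of \cite{GKMN}. The local term in our formula for the specific heat is the analogue of the adiabatic approximation of \cite{GN}. The new ingredient is an identity, Lemma~\ref{lem:key}, which controls the correction to this term.

Section II derives the diffusion constant at finite density, and Section III gives the butterfly velocity. The bound and its saturation are proved in Section IV. Section V treats monotonicity in the neutral plasma, and Section VI concludes. The appendices cover existence of the solutions and the isotropic case.

\section{Thermal diffusion in charged magnetized plasma}

We consider $n=p+q$ spatial dimensions. A magnetic field $B>0$ threads each of the $p/2$ planes $(x^1,x^2),\dots,(x^{p-1},x^p)$, and $q\ge1$ directions $y^a$ are unmagnetized. We set $\gamma=p/q$. The plasma in $3+1$ dimensions has
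\begin{align}
n=3,\qquad p=2,\qquad q=1,\qquad\gamma=2.
\end{align}
The case $q=0$ is elementary and is given in Appendix B.

\subsection{The Diffusive Mode in Magnetohydrodynamics}

Take fluctuations proportional to $e^{-i\omega t+ikx^1}$, with $\delta T,\delta\mu=O(1)$, velocity $O(k)$ and $\omega=O(k^2)$. Momentum balance along $x^2$ reads
\begin{align}
\pd_tT^{02}+\pd_1T^{12}=-BJ^1.
\end{align}
Here $T^{02}=O(k)$ and $T^{12}=O(k^2)$, so $J^1=O(k^3)$. Charge conservation then gives $\delta\rho=O(k^2)$: the magnetic field freezes the charge density. Write the heat current under these conditions as $Q^1=-\kappa\,\pd_1T$. Energy conservation yields $\omega=-iD_Tk^2$ with
\begin{align}\label{einstein}
D_T=\frac{\kappa}{c_\rho},\qquad c_\rho=T\Big(\frac{\pd s}{\pd T}\Big)_{\rho,B}.
\end{align}
Thus the thermal diffusivity defined in \cite{BDS} belongs to an actual mode at any density. In $2+1$ dimensions this is the mode discussed in \cite{HKMS,JKS2}.

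\subsection{Thermal Conductivity from the Horizon}

The bulk theory is that of \cite{LLM}, written in general dimension. It has no Chern-Simons term:
\begin{align}
I=\int d^{n+2}x\sqrt{-g}\Big(R+n(n+1)-\frac14F_{MN}F^{MN}\Big).
\end{align}
The backgrounds are
\begin{align}\label{ansatz}
ds^2&=-Udt^2+\frac{dr^2}{U}+V_x\,d\vec x^{\,2}+V_y\,d\vec y^{\,2},\qquad V_x=e^{2(u-\phi)/n},\quad V_y=e^{2(u+\gamma\phi)/n},\nonumber\\
F&=B\,(dx^1\wedge dx^2+\dots+dx^{p-1}\wedge dx^p)+\rho\,e^{-u}dr\wedge dt.
\end{align}
Here $e^{u(r)}$ is the area element and $\phi(r)$ measures the anisotropy. By a \emph{black brane} we mean a smooth solution with $U(r_h)=0$, $U'(r_h)=4\pi T>0$ and $U>0$ for $r>r_h$, such that $U/r^2$, $V_x/r^2$ and $V_y/r^2$ tend to $1$ as $r\to\infty$. A subscript $h$ denotes a horizon value. The entropy density is $s=4\pi e^{u_h}$.

Define
\begin{align}
\eB=\frac{B^2}{2}e^{-4(u-\phi)/n},\quad\eE=\frac{\rho^2}{2}e^{-2u},\quad W_0=n(n+1)-\eE,\quad W=W_0-\frac p2\eB.
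\end{align}
The Einstein equations give
\begin{align}\label{ricci}
-R^x{}_x=\frac{W-q\eB}{n},\qquad R^x{}_x-R^y{}_y=\eB,\qquad R^y{}_y-R^t{}_t=\eE,\qquad R^t{}_t=R^r{}_r,
\end{align}
and reduce to
\begin{align}\label{eom}
(Ue^uu')'=e^uW,\qquad(Ue^u\phi')'=q\,e^u\eB,\qquad u''=-\frac{u'^2+\gamma\phi'^2}{n}.
\end{align}
In particular $W_h=4\pi Tu'_h$.

The diffusive mode can be constructed from the constraint equations on the horizon \cite{DGZ}. The magnetic terms in these equations are given in \cite{DGGM,LLM}. Let $v^i$ and $E_i$ be the horizon velocity and electric field, and let $\sigma_0=e^{u_h}/V_x(r_h)$. At leading order in $k$, the heat and charge currents
\begin{align}
Q^i=Tsv^i,\qquad J^i=\rho v^i+\sigma_0\mathcal E_i,\qquad\mathcal E_i\equiv E_i+F_{ij}v^j,
\end{align}
obey the usual continuity equations, together with the force balance
\begin{align}\label{force}
s\,\pd_iT=\rho E_i+F_{ij}J^j=\rho\,\mathcal E_i+\sigma_0F_{ij}\mathcal E_j.
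\end{align}
At this order $E_i$ is a gradient, so $E_2=0$ and $\mathcal E_2=-Bv^1$. The component $i=2$ of \eqref{force} gives $\mathcal E_1=-\rho v^1/\sigma_0$. Hence $J^1=0$, in agreement with the previous subsection. The component $i=1$ gives $s\,\pd_1T=-(\rho^2/\sigma_0+\sigma_0B^2)v^1$. Therefore
\begin{align}\label{kappa}
\kappa=\frac{s^2T\sigma_0}{\rho^2+\sigma_0^2B^2}=\frac{2\pi sT}{V_x(\eB+\eE)}\bigg|_h.
\end{align}
This agrees with \cite{LLM} at $\rho=0$, and with Eq.~(4.4) of \cite{BDS} in $2+1$ dimensions.

\section{Shock Wave and Butterfly Velocity}

The chaos parameters follow from a shock wave on the horizon \cite{RSS}. For a metric of the form \eqref{ansatz} the profile of the shock obeys \cite{BDS,LLM}
\begin{align}
\Big(\frac{\pd_{\vec x}^2}{V_x(r_h)}+\frac{\pd_{\vec y}^2}{V_y(r_h)}-m^2\Big)h\propto e^{2\pi Tt}\delta(\vec x)\delta(\vec y),\qquad m^2=\pi T\Big(p\frac{V_x'}{V_x}+q\frac{V_y'}{V_y}\Big)_h.
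\end{align}
In our variables $m^2=2\pi Tu'_h=W_h/2$. Along a magnetized direction this gives
\begin{align}\label{vb}
\lambda_L=2\pi T,\qquad v_B^2=\frac{8\pi^2T^2}{V_xW}\bigg|_h.
\end{align}
Combining \eqref{einstein}, \eqref{kappa} and \eqref{vb}, we find
\begin{align}\label{ratio}
\R=\frac{1}{2\xi}\,\frac{s}{c_\rho},\qquad\xi\equiv\frac{\eB+\eE}{W}\bigg|_h,\qquad\frac{s}{c_\rho}=\Big(\frac{\pd\ln T}{\pd u_h}\Big)_{\rho,B}.
\end{align}
The bound $\R>1/2$ is thus the statement $s/c_\rho>\xi$.

\section{Proof of the Diffusion Bound}

By \eqref{eom}, $u$ is concave in $r$. It tends to infinity, so $u'>0$ and we can use $u$ as the radial coordinate. A dot denotes $d/du$. We introduce
\begin{align}\label{vars}
w=\dot\phi,\qquad b=\frac{q\eB}{W},\qquad f=\frac{\eE}{2W_0},\qquad\ell=f+\frac{1-w}{n}.
\end{align}
At the horizon \eqref{eom} gives $w_h=b_h$, and $\xi=b_h/q+(2+\gamma b_h)f_h$. So $b_h$, $f_h$, $\ell_h$ and $\xi$ are explicit functions of the two field strengths at the horizon. We also define a local dynamical exponent by $1/z=(R^x{}_x/R^t{}_t)_h$. In a Lifshitz geometry this is the usual one.

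\begin{theorem}\label{thm:main}
Every black brane with $B>0$ has $0<c_\rho<\infty$ and $\ell_h>0$, and
\begin{align}\label{main}
0<\frac{\ell_h+f_h}{2\xi}<\R-\frac12<\frac{(1+\gamma b_h)\ell_h+f_h}{2\xi}.
\end{align}
Moreover,
\begin{align}\label{zbound}
\frac12<\Big(1-\frac1z\Big)\R<1.
\end{align}
\end{theorem}

\begin{theorem}\label{thm:limit}
Every black brane with $B>0$ lies on a smooth branch with fixed $\rho$ and $B$, on which $T$ ranges over $(0,\infty)$. On this branch $\R\to1/2$ as $T\to0$.
\end{theorem}

We first establish two monotonicity properties of the background. We then express $s/c_\rho$ through the solution of a linear equation, which we bound with a maximum principle.

\subsection{Monotonicity of the Background}

Set
\begin{align}
P=Uu'^2,\qquad G=\frac{e^u}{Ts\,u'},\qquad\Pi=GP.
\end{align}
Equations \eqref{eom} become
\begin{align}\label{first}
\frac{\dot G}{G}=1+\frac{1+\gamma w^2}{n},\qquad\dot P=W-P\,\frac{\dot G}{G},\qquad P\dot w=q\eB-Ww.
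\end{align}
Thus $\dot\Pi=GW$, with $\Pi_h=0$ and $\dot\Pi_h=1$. Since $W_h>0$ and $W_0$ is nondecreasing, $W_0>0$ everywhere. Therefore $f\ge0$ and
\begin{align}\label{fdot}
\dot f=-2f(1+2f)\le0.
\end{align}
The second equation of \eqref{eom} shows that $w>0$. Wherever $W>0$ we have $W=W_0/(1+\gamma b/2)$ and
\begin{gather}
(\Pi w)^{\displaystyle\cdot}=\dot\Pi\,b,\qquad\dot b=-2b(2+\gamma b)\ell,\qquad\ddot\Pi=(1+\nu)\dot\Pi,\label{flow}\\
\nu\equiv\frac{1+\gamma w^2}{n}+\frac{\dot W}{W}=\frac{1+\gamma w^2+2\gamma b(1-w)}{n}+2(2+\gamma b)f.\label{nu}
\end{gather}
With $\Delta=w-b$ and $N=\Pi\Delta$, these imply
\begin{align}\label{N}
\dot w=-\frac{\dot\Pi}{\Pi}\Delta,\qquad\dot N=2\Pi\,b(2+\gamma b)\ell.
\end{align}
Near the horizon $N=b_h(2+\gamma b_h)\ell_h(u-u_h)^2+\cdots$.

\begin{lemma}\label{lem:w}
For every black brane $\ell_h>0$, and for $u>u_h$ we have $W>0$, $\dot w<0$ and $0<b<w<b_h$.
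\end{lemma}

\begin{proof}
We claim that no point $u>u_h$ has both $\dot w\ge0$ and $\ell\le0$. Let $\eta=\eB/W_0$ and $Z=\eta-2w/(2q+pw)$. Whatever the sign of $W$, we have $\dot\eta=-4\eta\ell$ and $\dot w=CZ$, where $C=W_0(q+pw/2)/P>0$. Hence
\begin{align}
\dot Z=-\frac{4qC}{(2q+pw)^2}\,Z+4\eta\,(-\ell),\qquad(-\ell)^{\displaystyle\cdot}=\frac CnZ-\dot f.
\end{align}
This is a linear system for $(Z,-\ell)$ with nonnegative off-diagonal coefficients and a nonnegative source. If both components are nonnegative at one point, they remain so at all larger $u$. Then $w$ is positive and nondecreasing, which contradicts $\phi\to0$. This proves the claim.

Suppose $\ell_h<0$, or $\ell_h=0$ and $\rho\ne0$. In the second case $\dot w_h=0$ and $\dot\ell_h=\dot f_h<0$. In both cases $\ell<0$ just outside the horizon, and \eqref{N} gives $\dot w>0$ there. This contradicts the claim. If $\ell_h=0$ and $\rho=0$, the unique regular solution (Appendix A) is $w\equiv b\equiv1$, which also contradicts it.

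Therefore $\ell_h>0$, and $N>0$ just outside the horizon. As long as $N>0$ we have $b<w<b_h$, which keeps $W=W_0/(1+\gamma b/2)$ away from zero. At a first zero of $N$ we would have $\dot w=0$ and $\dot N\le0$, hence $\ell\le0$. The claim excludes this.
\end{proof}

The potential in the linear equation below will be
\begin{align}\label{Q}
Q=\frac2n\big[\Pi w(2+\gamma w)\big]^{\displaystyle\cdot}=\frac2n\dot\Pi M,\qquad M=b(2+\gamma b)-\gamma\Delta^2,
\end{align}
and its source will be $|\dot w|$. The next lemma compares the two.

\begin{lemma}\label{lem:key}
The ratio $Q/|\dot w|$ is strictly increasing in $u$, and equals $2/(n\ell_h)$ at the horizon. In particular $Q>0$.
\end{lemma}

\begin{proof}
The ratio is $2\psi/n$, where $\psi=\Pi M/\Delta=\Pi^2M/N$. The expansion of $N$ gives $\psi_h=1/\ell_h$. Writing $\Pi^2M=\Pi^2b(2+\gamma b)-\gamma N^2$ and using \eqref{flow} and \eqref{N}, we obtain
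\begin{align}
(\Pi^2M)^{\displaystyle\cdot}=2\Pi\,b(2+\gamma b)\big[\dot\Pi-2\ell\,\Pi(1+\gamma w)\big].
\end{align}
It follows that
\begin{align}\label{psidot}
N\dot\psi=2\Pi\,b(2+\gamma b)\,S,\qquad S\equiv\dot\Pi-\ell\,\Theta,
\end{align}
where
\begin{align}
\Theta\equiv\psi+2\Pi(1+\gamma w)=\frac{\Pi\,w(2+\gamma w)}{\Delta}>0.
\end{align}
The first form of $\Theta$ gives $\dot\Theta=\dot\psi+2\dot\Pi(1+\gamma b)$. The second form, with $\dot\ell=\dot f+\dot\Pi\Delta/(n\Pi)$, gives $\dot\ell\,\Theta=\dot f\Theta+\dot\Pi\,w(2+\gamma w)/n$. Hence
\begin{align}
\dot S+\ell\dot\psi=\dot\Pi\Big[1+\nu-\frac{w(2+\gamma w)}{n}-2\ell(1+\gamma b)\Big]-\dot f\,\Theta.
\end{align}
When we insert \eqref{nu} and the definition of $\ell$, all dependence on $w$ and $b$ cancels from the bracket, leaving $1-1/n+2f$. Also $\ell\dot\psi=S\dot N/N$, by \eqref{N} and \eqref{psidot}. We arrive at the identity
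\begin{align}\label{identity}
(NS)^{\displaystyle\cdot}=N\Big[\Big(1-\frac1n+2f\Big)\dot\Pi-\dot f\,\Theta\Big].
\end{align}
The right side is positive for $u>u_h$, and $NS$ vanishes at the horizon. So $S>0$, and $\dot\psi>0$ by \eqref{psidot}.
\end{proof}

\subsection{Specific Heat}

The last equation of \eqref{eom} reads $(\ln u')^{\displaystyle\cdot}=-(1+\gamma w^2)/n$, and the boundary conditions require $u'e^{u/n}\to n$. Integrating and using $W_h=4\pi Tu'_h$, we get
\begin{align}\label{T}
4\pi T=\frac{W_h}{n}\exp\Big(\frac{u_h}{n}-\frac\gamma n\int_{u_h}^\infty w^2du\Big).
\end{align}

Now vary a regular solution at fixed $u$, $\rho$ and $B$, and write $\zeta=\delta\phi$. Then $\delta\eB=4\eB\zeta/n$ and $\delta W=-2\gamma bW\zeta/n$. The equation for $P$ in \eqref{first} gives
\begin{align}
(G\,\delta P)^{\displaystyle\cdot}=-\frac{2\gamma}{n}\big(\dot\Pi b\,\zeta+\Pi w\,\dot\zeta\big)=-\frac{2\gamma}{n}(\Pi w\zeta)^{\displaystyle\cdot}.
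\end{align}
Since $P$ vanishes on the displaced horizon, $\delta P=-W_h\delta u_h$ at $u=u_h$. Therefore
\begin{align}\label{dP}
G\,\delta P=-\delta u_h-\frac{2\gamma}{n}\Pi w\zeta.
\end{align}
The variation of the last equation in \eqref{first}, multiplied by $G$, is
\begin{align}
\Pi\ddot\zeta+\dot\Pi\dot\zeta+G\,\delta P\,\dot w=\frac2n\dot\Pi\,b(2+\gamma w)\zeta.
\end{align}
Substituting \eqref{dP}, we find
\begin{align}\label{L}
\Lop\zeta\equiv-(\Pi\dot\zeta)^{\displaystyle\cdot}+Q\zeta=|\dot w|\,\delta u_h.
\end{align}

Appendix A shows that the branes with given $\rho$ and $B$ form smooth families parametrized by $u_h$, and that \eqref{T} may be differentiated under the integral. From now on $\delta$ is the derivative along such a family, so $\delta u_h=1$ and $\zeta(\infty)=0$. Differentiating \eqref{T} gives $s/c_\rho=\nu_h-\frac{2\gamma}{n}\big(b_h\zeta_h+\int w\dot\zeta\,du\big)$. After an integration by parts,
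\begin{align}\label{sumrule}
\frac{s}{c_\rho}=\nu_h-\frac{2\gamma}{n}J,\qquad J=\int_{u_h}^\infty|\dot w|\,\zeta\,du.
\end{align}
The first term is local on the horizon. All dependence on the rest of the geometry is in $J$.

\subsection{The Bound and Its Saturation}

The operator $\Lop$ obeys a maximum principle. Let $g$ be smooth on $[u_h,\infty)$, with $g(\infty)\ge0$ and $\Lop g>0$ for $u>u_h$. Then $g>0$ for $u>u_h$. Indeed, $Q>0$, so a nonpositive interior minimum would have $\Lop g\le0$. A negative minimum at the horizon would have $\Lop g=-\dot g+Qg<0$ there, and hence also nearby.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:key}, the constant $n\ell_h/2$ satisfies $\Lop(n\ell_h/2)>|\dot w|$ for $u>u_h$. The maximum principle, applied to $\zeta$ and to $n\ell_h/2-\zeta$, gives
\begin{align}\label{zeta}
0<\zeta<\frac{n\ell_h}{2}\qquad(u>u_h).
\end{align}
Since $w$ decreases from $b_h$ to zero, $0<J<n\ell_hb_h/2$. From \eqref{nu} and $1/q=(1+\gamma)/n$ we have
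\begin{align}
\nu_h=\xi+(1+\gamma b_h)\ell_h+f_h.
\end{align}
Thus \eqref{sumrule} yields
\begin{align}\label{cs}
\xi+\ell_h+f_h<\frac{s}{c_\rho}<\nu_h.
\end{align}
With \eqref{ratio} and Lemma~\ref{lem:w}, this proves $0<c_\rho<\infty$ and \eqref{main}.

By \eqref{ricci}, $1-1/z=\xi/\xi_0$, where $\xi_0=\xi+(1-b_h)/n>1/n$. The lower bound in \eqref{cs} equals $\xi_0+2f_h$, and the upper bound equals $2\xi_0-(1+\gamma b_h^2)/n$. So $\xi_0<s/c_\rho<2\xi_0$, which is \eqref{zbound}.
\end{proof}

The horizon value of $b$ changes along the family according to
\begin{align}\label{db}
\frac{db_h}{du_h}=(\dot b+\delta b)_h=-2b_h(2+\gamma b_h)\Big(\ell_h-\frac{\zeta_h}{n}\Big).
\end{align}
By \eqref{zeta}, this implies
\begin{align}\label{dbb}
(2+\gamma b_h)\ell_h\le-\frac{d\ln b_h}{du_h}\le2(2+\gamma b_h)\ell_h.
\end{align}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
Appendix A shows that the branch extends over all $u_h$ with $W_0(u_h)>0$. Since $d\ln T/du_h>1/n$, the temperature increases without bound. At the lower end of the range, $4\pi T\le W_0(u_h)e^{u_h/n}/n\to0$ by \eqref{T}. It remains to show that the upper bound in \eqref{main} vanishes there. We drop the subscript $h$ on $b$, $f$ and $\ell$.

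For $\rho=0$ the lower end is $u_h\to-\infty$, and $\ell=(1-b)/n$. Then \eqref{dbb} forces $b\to1$, so $\ell\to0$ while $\xi\to1/q$.

For $\rho\ne0$ the lower end is $f\to\infty$. Equations \eqref{fdot} and \eqref{dbb} give
\begin{align}\label{bf}
\frac{d\ln b}{d\ln f}\ge\frac{(2+\gamma b)\ell}{2(1+2f)},\qquad\frac\ell f=1-\frac{b}{nf}+\frac1{nf}.
\end{align}
If $b$ stayed bounded, $\ell/f$ would tend to $1$ and $b$ would grow at least as a power of $f$, a contradiction. So $b\to\infty$. Fix $\epsilon>0$. For large $f$, \eqref{bf} gives $d\ln b/d\ln f\ge2$ whenever $b/(nf)\le1-\epsilon$. Hence $b/(nf)$ eventually exceeds $1-\epsilon$ and stays above it. As $\ell>0$, we conclude that $\ell/f\to0$. Finally $\xi>(2+\gamma b)f$, so
\begin{align}
0<\R-\frac12<\frac{\ell}{2f}+\frac{1}{2(2+\gamma b)}\to0.
\end{align}
This completes the proof.
\end{proof}

The limits $B\to0$ and $T\to0$ do not commute. For $\rho\ne0$ and $b_h\to0$, both bounds in \eqref{main} give the Reissner-Nordstr\"om value $\R=1+1/(4nf_h)$, which tends to $1$ at extremality. The proof also shows that $s\to4\pi|\rho|/\sqrt{2n(n+1)}$ as $T\to0$, for any $B$. This accounts for the finite residual entropy seen numerically in \cite{DK2} at zero Chern-Simons coupling.

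\section{Monotonicity in neutral plasma}

We now set $\rho=0$. The dimensionless flow then depends only on $b_h$, which runs over $(0,1)$ as $B/T^2$ increases from zero to infinity, by \eqref{dbb}.

\begin{theorem}\label{thm:neutral}
For $\rho=0$,
\begin{align}\label{neutral}
\frac{q}{2nb_h}+\frac{p}{n(1+b_h)}<\R<\frac{q}{2nb_h}+\frac{p\,(2-b_h)}{2n}.
\end{align}
In $3+1$ dimensions $\R$ is a strictly decreasing function of $B/T^2$.
\end{theorem}

\begin{proof}
\emph{Step 1: a better bound on $\zeta$.} For $\rho=0$ the equations are invariant under a common shift of $u$ and $\phi$. The corresponding variation is $\delta\phi=1-w$ with $\delta u_h=1$, so $\Lop(1-w)=|\dot w|$. Lemma~\ref{lem:key}, with $n\ell_h=1-b_h$, then gives
\begin{align}
\Lop w=Q-|\dot w|>\frac{1+b_h}{1-b_h}\,|\dot w|.
\end{align}
By the maximum principle,
\begin{align}\label{better}
\zeta\le\frac{1-b_h}{1+b_h}\,w,\qquad0<J<\frac{b_h^2(1-b_h)}{2(1+b_h)}.
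\end{align}
Inserting this in \eqref{sumrule}, with $\nu_h=[1+\gamma b_h(2-b_h)]/n$ and $\xi=b_h/q$, proves \eqref{neutral}.

\emph{Step 2: bounds on $\dot\zeta$.} Write \eqref{L} as $(\Pi\dot\zeta)^{\displaystyle\cdot}=Q(\zeta-\chi)$, where $\chi=|\dot w|/Q$ is decreasing. Suppose $\dot\zeta>0$ somewhere. Since $\Pi\dot\zeta$ starts from zero, there is then a point with both $\dot\zeta>0$ and $\zeta>\chi$. These two inequalities persist at all larger $u$, which contradicts $\zeta(\infty)=0$. Hence $\dot\zeta\le0$.

Next, $M\le M_h$ because $b\le b_h$. Thus $|\dot w|=\chi Q\le|\dot w_h|\dot\Pi$. Integrating \eqref{L} gives $\Pi|\dot\zeta|\le\int_{u_h}^u|\dot w|\,du\le|\dot w_h|\Pi$. Therefore
\begin{align}\label{slope}
\int_{u_h}^\infty\dot\zeta^2du\le|\dot w_h|\,\zeta_h,\qquad\dot\zeta_h=Q_h\zeta_h-|\dot w_h|\le0,
\end{align}
where the equality is \eqref{L} at the horizon.

\emph{Step 3: the derivative of $J$.} From here on $n=3$, and all boundary terms at infinity vanish by Appendix A. Equation \eqref{L} implies $J=\int(\Pi\dot\zeta^2+Q\zeta^2)du$, and so
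\begin{align}
J=\int_{u_h}^\infty\big(-2\dot w\zeta-\Pi\dot\zeta^2-Q\zeta^2\big)du.
\end{align}
This expression is stationary in $\zeta$. Only the background and the lower limit need to be varied, and $\delta w=\dot\zeta$ gives
\begin{align}\label{dJ0}
\frac{dJ}{du_h}=\big(2\dot w\zeta+Q\zeta^2\big)_h-\int_{u_h}^\infty\big(2\zeta\ddot\zeta+\delta\Pi\,\dot\zeta^2+\delta Q\,\zeta^2\big)du.
\end{align}
By \eqref{dP}, $\delta\Pi=-1-K\Pi$, where $K=\frac{2\gamma}{n}w\zeta-\delta\ln G$. The first equation of \eqref{first} gives $\dot K=\frac{2\gamma}{n}\dot w\zeta\le0$. Varying the condition $\dot\Pi_h=1$ gives $K_h=\ddot\Pi_h=1+\nu_h$. Hence $K\le1+\nu_h$.

Write $Q=(\Pi a)^{\displaystyle\cdot}$ with $a(w)=\frac2nw(2+\gamma w)$. Using \eqref{L} once more,
\begin{align}
\delta Q&=\big(-a-K\Pi a+a_w\Pi\dot\zeta\big)^{\displaystyle\cdot}\nonumber\\
&=-KQ-\dot K\Pi a+a_{ww}\dot w\,\Pi\dot\zeta+a_wQ\zeta\ \ge\ -KQ,
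\end{align}
since each of the last three terms is nonnegative. We insert these results in \eqref{dJ0}, integrate $\zeta\ddot\zeta$ by parts and use \eqref{slope}:
\begin{align}\label{dJ}
\frac{dJ}{du_h}&\le\zeta_h\big(3Q_h\zeta_h-4|\dot w_h|\big)+3\int_{u_h}^\infty\dot\zeta^2du+(1+\nu_h)J\nonumber\\
&\le2Q_h\zeta_h^2+(1+\nu_h)J.
\end{align}

\emph{Step 4: the derivative of $\R$.} We now write $b$ for $b_h$. In $3+1$ dimensions
\begin{align}
Q_h=\frac43b(1+b),\qquad1+\nu_h=\frac23(2+2b-b^2),\qquad6\R=\frac1b+4-2b-\frac{4J}{b}.
\end{align}
Equations \eqref{db}, \eqref{better} and \eqref{dJ} give
\begin{align}\label{rates}
-\frac{db}{du_h}=Q_h(1-b-\zeta_h)\ge\frac43b(1-b),\qquad\frac{dJ}{du_h}\le\frac{b^2(1-b)}{3(1+b)}\big[2+2b-b^2+8b(1-b)\big].
\end{align}
Also $2-4J/b^2>4b/(1+b)$. Therefore
\begin{align}
6\frac{d\R}{du_h}&=-\frac{db}{du_h}\Big(\frac1{b^2}+2-\frac{4J}{b^2}\Big)-\frac4b\frac{dJ}{du_h}\nonumber\\
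&\ge\frac{4(1-b)}{3(1+b)}\Big[1+\frac1b+b^3-2b(1-b)-8b^2(1-b)\Big].
\end{align}
For $0<b<1$ the bracket exceeds $2-\frac12-\frac{32}{27}>0$. So $\R$ increases strictly with $u_h$, and hence with $T$ at fixed $B$.
\end{proof}

In $3+1$ dimensions the two sides of \eqref{neutral} differ by less than $0.06$. We can also bound $B/T^2$ in terms of $b=b_h$. We have $d\ln(B/T^2)/db=2(s/c_\rho)/|db/du_h|$, so \eqref{better} and \eqref{rates} give
\begin{align}
\frac{1+5b}{2b(1+b)^2(1-b)}<\frac{d\ln(B/T^2)}{db}<\frac{1+4b-2b^2}{2b(1-b)}.
\end{align}
As $b\to0$ the brane approaches the Schwarzschild brane, with $V_x(r_h)=\pi^2T^2$, and $B/T^2\simeq\pi^2\sqrt{24b}$. Integrating from there,
\begin{align}\label{BT}
\frac{(1+b)^{1/4}\,e^{b/(1+b)}}{(1-b)^{3/4}}<\frac{B/T^2}{\pi^2\sqrt{24b}}<\frac{e^b}{(1-b)^{3/2}}.
\end{align}
For example, \eqref{neutral} places the unique point with $\R=1$ in the range $1/3<b<(\sqrt3-1)/2$, and so at $52<B/T^2<84$. In the normalization of \cite{DK1}, where the Maxwell term is $F^2$, the field is half as large and the range is $26$ to $42$. The numerical value $33.67$ of \cite{LLM} is consistent with our bounds provided it is read in that normalization.

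\section{Summary and outlook}

We have proved that $D_T>v_B^2/(2\lambda_L)$ for the magnetic branes \eqref{ansatz} at all $T$, $B$ and $\rho$. The constant cannot be improved at any density, since the bound is saturated as $T\to0$. The inequality \eqref{zbound} carries the fixed point relation of \cite{Blake2,BDS} to arbitrary temperature in these backgrounds, and at $1/z=0$ it reproduces the range found near $AdS_2$ in \cite{BD}. The monotonicity observed in \cite{LLM} is established in Theorem~\ref{thm:neutral}.

Several questions remain. With a Chern-Simons term the charged brane is stationary rather than static \cite{DK2}, and our proof does not cover it. Unequal magnetic fields in higher dimensions would need a replacement for the identity \eqref{identity}. We have proved monotonicity only for the neutral plasma in $3+1$ dimensions. Finally, our results concern the leading term of the dispersion relation. They do not decide whether the diffusive mode passes through the pole-skipping point found in \cite{LLM}.

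\appendix

\section{Existence and smoothness of the branches}

With $Y=\Pi/\dot\Pi=P/W$, the variables $(w,Y,b,f)$ obey the autonomous system
\begin{align}\label{auto}
Y\dot w=b-w,\quad\dot Y=1-(1+\nu)Y,\quad\dot b=-2b(2+\gamma b)\ell,\quad\dot f=-2f(1+2f).
\end{align}
At a regular horizon $Y=0$ and $w=b$. In the variables $w$, $Y/(u-u_h)$, $b$ and $f$, this is a regular singular point with exponents $-1,-1,0,0$. None is positive, so each pair $(b_h,f_h)$ determines a unique regular solution, which depends smoothly on the pair. At fixed $\rho$ and $B$ we may use $(u_h,\phi_h)$ as the data.

For a black brane, Lemma~\ref{lem:w} and $\phi\to0$ imply that $w$, $b$ and $f$ tend to zero. Then $Y\to n/(n+1)$. The linearization of \eqref{auto} at this point has eigenvalues $-(n+1)/n$ (twice), $-4/n$ and $-2$, so the point is a hyperbolic sink. Nearby data therefore flow to it as well. The convergence is exponential and locally uniform, and the same holds for derivatives with respect to the data. This justifies differentiation under the integrals. For $n=3$, the functions $w$ and $\zeta$, with their derivatives and variations, are $O(e^{-(4/3-\epsilon)u})$, while $\Pi=O(e^{4u/3})$. So the boundary terms in Section V vanish.

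Conversely, a regular solution that reaches the sink is a black brane if
\begin{align}
\phi_\infty(u_h,\phi_h)\equiv\phi_h+\int_{u_h}^\infty w\,du=0.
\end{align}
One recovers $u'$ from \eqref{eom} with $u'e^{u/n}\to n$, and then $U=YW/u'^2$. Such solutions exist for all $\rho$ and $B$. For large $u_h$, the data with $|\phi_h|\le1$ are close to those of the Schwarzschild brane. The integral is then small, so $\phi_\infty$ changes sign on this interval.

At any black brane, $g=\pd\phi/\pd\phi_h$ solves $\Lop g=0$ with $g_h=1$. Since $Q>0$, it is increasing, and $\pd\phi_\infty/\pd\phi_h\ge1$. The implicit function theorem gives a locally unique smooth family parametrized by $u_h$. This is all that Theorem~\ref{thm:main} and \eqref{dbb} require.

Suppose the family ended at a finite $u_h$ with $W_0(u_h)>0$. Near that end $f_h$ is bounded, and $b_h<1+nf_h$ because $\ell_h>0$. By \eqref{dbb}, $b_h$ has a finite positive limit, and so $\phi_h$ has a finite limit. The bounds $0<b<w<b_h$ hold along the family. Hence the solution with the limiting data exists for all $u$, and has $0\le b\le w$ with $w$ nonincreasing. Fatou's lemma gives $\int w\,du\le-\lim\phi_h<\infty$, so this solution reaches the sink. By continuity it has $\phi_\infty=0$. It is therefore a black brane, and the family continues through it. Thus every branch extends over all $u_h$ with $W_0(u_h)>0$.

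\section{The isotropic case in $2+1D$ and higher dimensions}

For $q=0$ the solution is known in closed form, and we include it for completeness. Here $\phi=0$, and \eqref{T} becomes $4\pi T=W_he^{u_h/n}/n$. Since $\dot W=2(\eB+\eE)$, we have $s/c_\rho=1/n+2\xi$. Equation \eqref{ratio} then gives
\begin{align}
\R=1+\frac{1}{2n\xi}>1,
\end{align}
which tends to $1$ as $T\to0$. For $n=2$ and $\rho=0$ this is the result $\R=3/4+3V_x(r_h)^2/B^2$ of \cite{LLM}.

\begin{thebibliography}{99}

\bibitem{Hartnoll} S.~A.~Hartnoll, Nature Phys. {\bf 11}, 54 (2015) [arXiv:1405.3651].
\bibitem{MSS} J.~Maldacena, S.~H.~Shenker and D.~Stanford, JHEP {\bf 1608}, 106 (2016) [arXiv:1503.01409].
\bibitem{Blake1} M.~Blake, Phys. Rev. Lett. {\bf 117}, 091601 (2016) [arXiv:1603.08510].
\bibitem{Blake2} M.~Blake, Phys. Rev. D {\bf 94}, 086014 (2016) [arXiv:1604.01754].
\bibitem{BDS} M.~Blake, R.~A.~Davison and S.~Sachdev, Phys. Rev. D {\bf 96}, 106008 (2017) [arXiv:1705.07896].
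\bibitem{Ahn} H.~S.~Jeong, Y.~Ahn, D.~Ahn, C.~Niu, W.~J.~Li and K.~Y.~Kim, JHEP {\bf 1801}, 140 (2018) [arXiv:1708.08822].
\bibitem{BD} M.~Blake and A.~Donos, JHEP {\bf 1702}, 013 (2017) [arXiv:1611.09380].
\bibitem{KN} K.~Y.~Kim and C.~Niu, JHEP {\bf 1706}, 030 (2017) [arXiv:1704.00947].
\bibitem{JKS1} H.~S.~Jeong, K.~Y.~Kim and Y.~W.~Sun, JHEP {\bf 2107}, 105 (2021) [arXiv:2104.13084].
\bibitem{JKS2} H.~S.~Jeong, K.~Y.~Kim and Y.~W.~Sun, arXiv:2203.02642.
\bibitem{Grozdanov} S.~Grozdanov, Phys. Rev. Lett. {\bf 126}, 051601 (2021) [arXiv:2008.00888].
\bibitem{GLQ} Y.~Gu, A.~Lucas and X.~L.~Qi, SciPost Phys. {\bf 2}, 018 (2017) [arXiv:1702.08462].
\bibitem{LLW} W.~J.~Li, P.~Liu and J.~P.~Wu, JHEP {\bf 1804}, 115 (2018) [arXiv:1710.07896].
\bibitem{DK1} E.~D'Hoker and P.~Kraus, JHEP {\bf 0910}, 088 (2009) [arXiv:0908.3875].
\bibitem{DK2} E.~D'Hoker and P.~Kraus, JHEP {\bf 1003}, 095 (2010) [arXiv:0911.4518].
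\bibitem{AJP} D.~Avila, V.~Jahnke and L.~Pati\~no, JHEP {\bf 1809}, 131 (2018) [arXiv:1805.05351].
\bibitem{AT} N.~Abbasi and J.~Tabatabaei, JHEP {\bf 2003}, 050 (2020) [arXiv:1910.13696].
\bibitem{LLM} W.~Li, S.~Lin and J.~Mei, ``Thermal Diffusion and Quantum Chaos in Neutral Magnetized Plasma,'' arXiv:1905.07684.
\bibitem{GKMN} U.~G\"ursoy, E.~Kiritsis, L.~Mazzanti and F.~Nitti, JHEP {\bf 0905}, 033 (2009) [arXiv:0812.0792].
\bibitem{GN} S.~S.~Gubser and A.~Nellore, Phys. Rev. D {\bf 78}, 086007 (2008) [arXiv:0804.0434].
\bibitem{HKMS} S.~A.~Hartnoll, P.~K.~Kovtun, M.~M\"uller and S.~Sachdev, Phys. Rev. B {\bf 76}, 144502 (2007) [arXiv:0706.3215].
\bibitem{DGZ} A.~Donos, J.~P.~Gauntlett and V.~Ziogas, JHEP {\bf 1803}, 056 (2018) [arXiv:1710.04221].
\bibitem{DGGM} A.~Donos, J.~P.~Gauntlett, T.~Griffin and L.~Melgar, JHEP {\bf 1601}, 113 (2016) [arXiv:1511.00713].
\bibitem{RSS} D.~A.~Roberts, D.~Stanford and L.~Susskind, JHEP {\bf 1503}, 051 (2015) [arXiv:1409.8180].

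\end{thebibliography}
\end{document}
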